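\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\title{\bf Exact Wasserstein Asymptotics for Empirical Measures of Subordinated Dirichlet Diffusions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

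\begin{document}
\maketitle

\begin{abstract}
We consider a subordinated Dirichlet diffusion on a compact $d$-dimensional Riemannian manifold, conditioned to survive, whose Laplace exponent grows like $\lambda^\alpha$. We find the leading term of the expected squared $\W_2$-distance between its empirical measure and the quasi-ergodic measure. For $d<2(1+\alpha)$ the constant is a spectral series, whether or not the boundary is convex. For $d=2(1+\alpha)$ it is an explicit multiple of the volume. For $d>2(1+\alpha)$ the renormalized cost converges to a universal constant times an integral of a power of the ground state density. The last result also holds on closed manifolds, where it answers questions of Mariani and Trevisan for the quadratic cost.
\end{abstract}

\noindent{\bf MSC 2020:} primary 60D05, 58J65; secondary 49Q22, 60J60, 60J76

\noindent{\bf Keywords:} Empirical measure, subordinated diffusion process, Wasserstein distance, non-convex boundary, interlacement

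\section{Introduction and main results}

Let $M$ be a compact connected Riemannian manifold of dimension $d$ with smooth boundary $\partial M$, interior $\mathring M$, distance $\rho$ and volume measure $\dd x$. Fix $V\in C^2(M)$ for which $\mu=\e^V\dd x$ has mass one. Denote by $(X_t)$ the diffusion with generator $\mathcal L=\Delta+\nabla V$, and by $\tau$ its hitting time of $\partial M$. Let $\lambda_0<\lambda_1\le\cdots$ be the Dirichlet eigenvalues of $-\mathcal L$, and let $\phi_0>0,\phi_1,\dots$ be corresponding eigenfunctions, orthonormal in $L^2(\mu)$. Put
$$\omega:=\phi_0^2\e^V,\qquad \mu_0:=\phi_0^2\mu=\omega\,\dd x .$$
For two finite measures of equal mass, $\W_2(\nu_1,\nu_2)^2$ is the infimum of $\int\rho^2\dd\pi$ over their couplings $\pi$. On $\R^d$ we use the same notation with the Euclidean distance.

Let $B$ be a Bernstein function with $B(0)=0$. For $\alpha\in(0,1]$ we write $B\in\mathbf B^\alpha$ if $\liminf_{\lambda\to\infty}\lambda^{-\alpha}B(\lambda)>0$, and $B\in\mathbf B_\alpha$ if $\limsup_{\lambda\to\infty}\lambda^{-\alpha}B(\lambda)<\infty$. Take a subordinator $(S_t^B)$ with Laplace exponent $B$, independent of $(X_t)$, and set
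$$X_t^B:=X_{S_t^B\wedge\tau},\qquad \sigma_\tau^B:=\inf\{t\ge0:S_t^B>\tau\},\qquad \mu_t^B:=\frac1t\int_0^t\delta_{X_s^B}\,\dd s .$$
Let $\mathscr P_0$ be the set of probability measures on $M$ that charge $\mathring M$. We study
$$\mathsf E^\nu(t,T):=\E^\nu\big[\W_2(\mu_t^B,\mu_0)^2\,\big|\,T<\sigma_\tau^B\big],\qquad T\ge t>0,\ \nu\in\mathscr P_0 .$$
Li and Wu \cite{LW}, extending work of Wang \cite{WD}, bounded this quantity from above and below. They identified its leading term when $\partial M$ is convex and $d<6\alpha-2$. Our aim is to identify it for every smooth boundary and in every dimension.

Two kinds of constants appear. The first is spectral:
$$\Sigma_t:=\sum_{m\ge1:\ \lambda_m-\lambda_0\le t}\frac{2}{(\lambda_m-\lambda_0)[B(\lambda_m)-B(\lambda_0)]},\qquad t\in(0,\infty].$$
The second comes from a transport problem on $\R^d$. Write $\gamma:=d-2\alpha$ and suppose $\gamma>2$. For $a>0$ let $\xi_a$ be the stationary random measure on $\R^d$ such that, for $0\le f\in C_c(\R^d)$,
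\begin{equation}\label{lap}
\E\e^{-\xi_a(f)}=\e^{-a\Lambda(f)},\quad \Lambda(f):=\big\la\sqrt f,(1+\cK_f)^{-1}\sqrt f\big\ra_{L^2(\R^d)},\quad \cK_f:=\sqrt f\,(-\Delta)^{-\alpha}\sqrt f .
\end{equation}
For $\alpha=1$ this is, up to normalization, the occupation measure of Brownian interlacements \cite{Sz}. With $Q_L:=(-L/2,L/2)^d$, define
\begin{equation}\label{cda}
\mathbf c_{d,\alpha}:=\lim_{L\to\infty}L^{-d}\,\E\Big[\W_2\big(\xi_1|_{Q_L},\,L^{-d}\xi_1(Q_L)\,\dd z|_{Q_L}\big)^2\Big]\in(0,\infty).
\end{equation}
The existence of $\xi_a$ and of this limit is proved below.

From now on $\alpha\in(0,1]$ and $B\in\mathbf B^\alpha$. We distinguish three cases and attach a function $\Upsilon_t$ to each.
\begin{itemize}
\item[(I)] $\Sigma_\infty<\infty$, which holds whenever $d<2(1+\alpha)$. Set $\Upsilon_t:=\Sigma_\infty/t$.
\item[(II)] $d=2(1+\alpha)$ and $B\in\mathbf B_\alpha$. Set $\Upsilon_t:=\Sigma_t/t$.
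\item[(III)] $d>2(1+\alpha)$ and $\lambda^{-\alpha}B(\lambda)\to b\in(0,\infty)$ as $\lambda\to\infty$. Set
$$\Upsilon_t:=\mathbf c_{d,\alpha}\,(bt)^{-2/\gamma}\int_M\omega^{1-2/\gamma}\,\dd x .$$
\end{itemize}

\begin{thm}[Upper bounds]\label{TU}
In each of the cases {\rm(I)--(III)},
$$\limsup_{t\to\infty}\ \sup_{T\ge t,\ \nu\in\mathscr P_0}\frac{\mathsf E^\nu(t,T)}{\Upsilon_t}\le1 .$$
\end{thm}

\begin{thm}[Lower bounds]\label{TL}
In each of the cases {\rm(I)--(III)}, with no convexity assumption on $\partial M$,
$$\liminf_{t\to\infty}\ \inf_{T\ge t,\ \nu\in\mathscr P_0}\frac{\mathsf E^\nu(t,T)}{\Upsilon_t}\ge1 .$$
\end{thm}

If $d=2(1+\alpha)$ and $\lambda^{-\alpha}B(\lambda)\to b$, Weyl's law gives $\Sigma_t\sim 2\vol(M)[b(4\pi)^{d/2}\Gamma(d/2)]^{-1}\log t$. The two theorems therefore yield the following limits.

\begin{cor}\label{COR}
The limits below hold uniformly in $T\ge t$ and $\nu\in\mathscr P_0$.
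\begin{enumerate}
\item[$(1)$] If $d<2(1+\alpha)$ and $B\in\mathbf B^\alpha$, then
$$\lim_{t\to\infty}t\,\mathsf E^\nu(t,T)=\sum_{m=1}^\infty\frac2{(\lambda_m-\lambda_0)[B(\lambda_m)-B(\lambda_0)]}.$$
\item[$(2)$] If $d=2(1+\alpha)$ and $\lambda^{-\alpha}B(\lambda)\to b\in(0,\infty)$, then
$$\lim_{t\to\infty}\frac t{\log t}\,\mathsf E^\nu(t,T)=\begin{cases}\vol(M)/(8\pi^2b),&(d,\alpha)=(4,1),\\ \vol(M)/(2\pi^2b),&(d,\alpha)=(3,\frac12).\end{cases}$$
\item[$(3)$] If $d>2(1+\alpha)$ and $\lambda^{-\alpha}B(\lambda)\to b\in(0,\infty)$, then
$$\lim_{t\to\infty}(bt)^{\frac2{d-2\alpha}}\,\mathsf E^\nu(t,T)=\mathbf c_{d,\alpha}\int_M\big(\phi_0^2\e^V\big)^{1-\frac2{d-2\alpha}}\,\dd x .$$
\end{enumerate}
\end{cor}

\begin{rem}
(i) The proofs remain valid when $\partial M=\emptyset$. In that case $\phi_0=1$, $\lambda_0=0$, $\sigma_\tau^B=\infty$, and the boundary cut-offs are simply omitted.

(ii) After \cite{LW}, Wang \cite{WN} proved the upper bound with the sharp constant in the whole range $d<2(1+\alpha)$, and a lower bound of order $t^{-1}\log t$ in the critical dimension. His framework is that of conservative processes and includes ground state transforms. So Theorem \ref{TU} in Case (I) is essentially known. However, the sharp subcritical lower bounds of \cite{WD,LW,WN,WWZ} rest on a contraction estimate in $\W_2$ and require $\partial M$ to be convex or empty. Theorem \ref{TL} removes this requirement.

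(iii) Trevisan, Wang and Zhu \cite{TWZ} found the constant $\vol(M)/(8\pi^2)$ for diffusions on closed four-dimensional manifolds. They also allow a non-symmetric drift and give an error term. Corollary \ref{COR}(2) covers killing at a boundary, where $\omega$ degenerates, and jump processes. The constant in dimension three appears to be new even for closed manifolds.

(iv) For $d>2(1+\alpha)$ the order $t^{-2/(d-2\alpha)}$ is known \cite{LW,WN}. Mariani and Trevisan \cite{MT} bounded the upper limit for Brownian motion on the flat torus by the interlacement constant. They asked whether the limit exists, and conjectured a formula on weighted manifolds; see also the open problems in \cite{HGT,TWZ}. For the quadratic cost on closed manifolds, Corollary \ref{COR}(3) with $B(\lambda)=\lambda$ answers both questions. To our knowledge, the existence of the supercritical limit was not previously known on any compact manifold. We have no closed formula for $\mathbf c_{d,\alpha}$.
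\end{rem}

Empirical measures of conservative diffusions and of their subordinations were studied in \cite{WZ,WW}. The recent paper \cite{WW26} treats a different quantity, in which the conditional expectation is taken inside $\W_2$. In Cases (I) and (II) we use the PDE approach to random matching \cite{AST,Led,Pey}, together with the two-step smoothing and Hessian control of \cite{AG,TWZ}. In Case (III) we compare the transport cost in a cube with a boundary version of it, as in \cite{BB,GT,MT}. For stationary random measures on $\R^d$, the asymptotic equality of these two costs is due to Huesmann, Goldman and Trevisan \cite{HGT} for the quadratic cost, and to Huesmann and Wachtel \cite{HW} for general powers. We need a dual form of that equality and prove it under a second moment condition (Proposition \ref{EUC}). The idea of cutting off a sublinear Kantorovich potential is taken from \cite{HGT}. The remaining steps in Case (III) are a local limit theorem proved by operator convergence, which needs no hitting estimates and so applies to jump processes, and a trace estimate that controls the degenerate boundary layer.

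Section 2 reduces the problem to a stationary process and collects the tools. Theorems \ref{TU} and \ref{TL} are proved in Sections 3 and 4. The Appendix contains the proof of Proposition \ref{EUC}.

\section{Preparations}

The letters $c,C$ denote positive constants that do not depend on $t,T,\nu$. We write $\rho_\partial:=\rho(\cdot,\partial M)$. Unless another space is indicated, $\la\cdot,\cdot\ra$ and $\|\cdot\|_2$ refer to $L^2(\mu_0)$. Set
$$\theta_m:=\lambda_m-\lambda_0,\qquad\psi_m:=\phi_m/\phi_0,\qquad\tilde B(\lambda):=B(\lambda+\lambda_0)-B(\lambda_0),\qquad\beta_m:=\tilde B(\theta_m).$$
The function $\tilde B$ is again a Bernstein function.

The operator $A:=-\mathcal L-2\nabla\log\phi_0$ is self-adjoint in $L^2(\mu_0)$, with eigenpairs $(\theta_m,\psi_m)_{m\ge0}$. Its quadratic form is $\mu_0(|\nabla f|^2)$ on $\mathscr F:=\{f:f\phi_0\in H_0^1(M)\}$. This space contains the Lipschitz functions and is stable under multiplication by them. For $F\in L^2(\mu_0)$ with $\mu_0(F)=0$ put
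$$\|F\|_{-1}^2:=\sum_{m\ge1}\theta_m^{-1}\la F,\psi_m\ra^2=\mu_0(|\nabla A^{-1}F|^2)=\sup\{\la F,w\ra^2:w\in\mathscr F,\ \mu_0(|\nabla w|^2)\le1\}.$$
Let $p_s^0$ be the kernel of the Markov semigroup $P_s^0=\e^{-sA}$ with respect to $\mu_0$. We use the following standard bounds (see \cite[Section 2]{LW} and \cite{Dav}):
\begin{equation}\label{eig}
\theta_m\asymp m^{2/d},\quad\|\psi_m\|_\infty\le Cm^{\frac{d+2}{2d}}\quad(m\ge1),\qquad\phi_0\asymp\rho_\partial,\qquad\tilde B(\lambda)\ge c(\lambda\wedge\lambda^\alpha).
\end{equation}

Let $k_s$ be the Dirichlet heat kernel of $\Delta$. Since $\e^{V/2}\mathcal L\e^{-V/2}-\Delta$ is a bounded potential, the Feynman--Kac formula gives
\begin{equation}\label{hk}
\sqrt{\omega(x)\omega(y)}\,p_s^0(x,y)=\e^{O(s)}k_s(x,y).
\end{equation}
It is classical \cite{Cha,Dav} that $k_s\le Cs^{-d/2}$, and that
\begin{equation}\label{short}
(4\pi s)^{d/2}k_s(x,y)-\e^{-\rho(x,y)^2/(4s)}\to0\quad(s\to0)
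\end{equation}
uniformly on compact subsets of $\mathring M\times\mathring M$. Taking $s=1/\lambda$ in \eqref{hk} gives $\omega\sum_{\theta_m\le\lambda}\psi_m^2\le C\lambda^{d/2}$ for $\lambda\ge\theta_1$. Summing over dyadic blocks, we obtain for every non-increasing $F\ge0$
\begin{equation}\label{weyl}
\omega(x)\sum_{m\ge1}F(\theta_m)\psi_m(x)^2\le C\int_{\theta_1/2}^\infty F(\lambda)\lambda^{\frac d2-1}\dd\lambda,\qquad x\in\mathring M .
\end{equation}
For fixed $y$, the function $p_s^0(\cdot,y)$ is a nonnegative solution of $\partial_su=-Au$ with $\mu_0(u)=1$. Moser's local estimate bounds such a solution at an interior point by a constant times its average over a backward parabolic cylinder \cite[Chapter 5]{SC}. Hence, for every compact $K\subset\mathring M$,
\begin{equation}\label{moser}
p_s^0(x,y)\le C_K(1+s^{-d/2}),\qquad x\in K,\ y\in\mathring M,\ s>0 .
\end{equation}

Let $(Y_t)$ be the stationary reversible Markov process with semigroup $\tilde P_t=\e^{-t\tilde B(A)}$, and let $\tilde p_t$ be its kernel with respect to $\mu_0$. It is the $(-A)$-diffusion subordinated by a subordinator $\tilde S$ with exponent $\tilde B$. Define
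$$\bar\mu_t:=\frac1t\int_0^t\delta_{Y_s}\dd s,\qquad\zeta_t:=\bar\mu_t-\mu_0,\qquad W_t:=\W_2(\bar\mu_t,\mu_0),\qquad\Xi_t:=t\sum_{m\ge1}\frac{\zeta_t(\psi_m)^2}{\theta_m}.$$
By stationarity, for bounded $f$ and $f'$,
\begin{equation}\label{cov}
\E[\zeta_t(f)\zeta_t(f')]=\sum_{m\ge1}v_m\la f,\psi_m\ra\la f',\psi_m\ra,\qquad v_m:=\frac2{t^2}\int_0^t(t-s)\e^{-\beta_ms}\dd s ,
\end{equation}
and $1-(t\beta_1)^{-1}\le t\beta_mv_m/2\le1$. In particular $\E\Xi_t\to\Sigma_\infty$.

The first lemma removes the conditioning.

\begin{lem}\label{RED}
$(1)$ In Cases {\rm(II)} and {\rm(III)}, Theorem \ref{TU} follows from $\limsup_t\E W_t^2/\Upsilon_t\le1$, and Theorem \ref{TL} follows from $\liminf_t\E W_t^2/\Upsilon_t\ge1$.

$(2)$ In Case {\rm(I)}, Theorem \ref{TU} follows from $\E(tW_t^2-\Xi_t)^+\to0$, and Theorem \ref{TL} follows from $\E(\Xi_t-tW_t^2)^+\to0$.
\end{lem}

\begin{proof}
By \eqref{eig}, $\varrho(s):=\sum_{m\ge1}\e^{-\beta_ms}\|\psi_m\|_\infty^2$ is finite for $s>0$ and tends to $0$ as $s\to\infty$. Moreover $|\tilde p_s-1|\le\varrho(s)$. Fix $s>0$, let $T\ge t>2s$, and put $u:=t-2s$.

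The killed process $X^B$ has kernel $\e^{-B(\lambda_0)r}\phi_0(x)\phi_0(y)\tilde p_r(x,y)$ with respect to $\mu$. Comparing finite-dimensional distributions, we see that under $\PP^\nu(\,\cdot\,|T<\sigma_\tau^B)$ the law of $(X^B_{s+r})_{0\le r\le u}$ has density
$$R=\frac{h(Y_0)h'(Y_u)}{\mu_0(h\tilde P_uh')},\qquad h:=\frac{\int\tilde p_s(x,\cdot)\phi_0(x)\,\nu(\dd x)}{\nu(\phi_0)},\qquad h':=\frac{\tilde P_{T-t+s}\phi_0^{-1}}{\mu_0(\phi_0^{-1})},$$
with respect to the law of $(Y_r)_{0\le r\le u}$. Both $h$ and $h'$ are probability densities within $\varrho(s)$ of $1$. The denominator of $R$ is within $\varrho(u)$ of $1$. Deleting the time intervals $[0,s]$ and $[t-s,t]$ displaces a mass of at most $2s/t$, so
\begin{equation}\label{trim}
\big|\mathsf E^\nu(t,T)^{1/2}-\E[RW_u^2]^{1/2}\big|\le{\rm diam}(M)\sqrt{2s/t}.
\end{equation}

(1) Here $t\Upsilon_t\to\infty$ and $\Upsilon_u/\Upsilon_t\to1$. Divide \eqref{trim} by $\Upsilon_t^{1/2}$, let $t\to\infty$, and then let $s\to\infty$.

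(2) For fixed $s$ and large $t$ we have $R\le C_s$. We claim that $\E[R\,\Xi_u]\to\Sigma_\infty$ uniformly in $T$ and $\nu$. Since $u\E[R\zeta_u(\psi_m)^2]\le2C_s/\beta_m$ and $\Sigma_\infty<\infty$, it suffices to show that $u\E[R\zeta_u(\psi_m)^2]\to2/\beta_m$ for each $m$. Fix a large $s'$. Restricting the integral $u^{-1/2}\int_0^u\psi_m(Y_r)\dd r$ to $[s',u-s']$ changes it by $O(u^{-1/2})$. The conditional expectation of $R$ given $(Y_r)_{s'\le r\le u-s'}$ is
$$\tilde P_{s'}h(Y_{s'})\,\tilde P_{s'}h'(Y_{u-s'})\big/\mu_0(h\tilde P_uh')=1+O(\varrho(s')).$$
Letting $u\to\infty$ and then $s'\to\infty$, the claim follows from \eqref{cov}.

As $R\le C_s$, the two hypotheses in (2) give $\limsup u\E[RW_u^2]\le\Sigma_\infty$ and $\liminf u\E[RW_u^2]\ge\Sigma_\infty$ respectively. Multiply \eqref{trim} by $\sqrt t$, let $t\to\infty$, and then let $s\to0$.
\end{proof}

We next recall Kantorovich duality in Hopf--Lax form; see \cite[Theorem 5.10]{Vil} and \cite[Section 3]{AGS}. Let $E$ be $M$ or a closed cube, with reference measure $\m$ equal to $\mu_0$ or Lebesgue measure. Let $h_0,h_1$ be bounded densities of equal mass. There is a Lipschitz function $u_0$ such that $u_s(x):=\min_y\{u_0(y)+\rho(x,y)^2/(2s)\}$ is Lipschitz on $[0,1]\times E$ and
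\begin{equation}\label{HJ}
\partial_su\le-\tfrac12|\nabla u|^2\ \text{ a.e.},\qquad\tfrac12\W_2(h_0\m,h_1\m)^2=\m(h_1u_1-h_0u_0).
\end{equation}
If $w$ is Lipschitz on $[0,1]\times E$ and $\vartheta\in C^1([0,1])$ satisfies $\vartheta(0)=0$ and $\vartheta(1)=1$, then
\begin{equation}\label{path}
\m(h_1w_1-h_0w_0)=\int_0^1\m\Big(\vartheta'(h_1-h_0)w_s+[(1-\vartheta)h_0+\vartheta h_1]\partial_sw_s\Big)\dd s .
\end{equation}
The first part of the following lemma is well known \cite{AST,Led,Pey}.

\begin{lem}\label{TR}
$(1)$ If $h_0,h_1$ are bounded probability densities with respect to $\mu_0$, and $f=A^{-1}(h_1-h_0)$, then
$$\W_2(h_0\mu_0,h_1\mu_0)^2\le\min\Big\{\mu_0\Big(\frac{|\nabla f|^2}{h_0\wedge h_1}\Big),\ 4\mu_0\Big(\frac{|\nabla f|^2}{h_0}\Big)\Big\}.$$
$(2)$ If $\nu$ is a random probability measure with $\E\nu=\mu_0$, then $\E\W_2(\nu,\nu P_r^0)^2\le Cr$ for $r>0$.
\end{lem}

\begin{proof}
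(1) Take $w=u$ in \eqref{path}, first with $\vartheta=s$ and then with $\vartheta=1-(1-s)^2$. Use $\la h_1-h_0,u_s\ra\le\mu_0(|\nabla f||\nabla u_s|)$ and \eqref{HJ}, and maximize the integrand over $|\nabla u_s|$.

(2) The coupling $\nu(\dd x)p_r^0(x,y)\mu_0(\dd y)$ bounds the expectation by $\iint\rho^2p_r^0\,\dd\mu_0\dd\mu_0$. If $(f_j)$ is a smooth embedding of $M$ in a Euclidean space, then $\rho(x,y)^2\le C\sum_j|f_j(x)-f_j(y)|^2$. Finally,
$$\iint|f_j(x)-f_j(y)|^2p_r^0\,\dd\mu_0\dd\mu_0=2\la f_j,f_j-P_r^0f_j\ra\le2r\mu_0(|\nabla f_j|^2).\qedhere$$
\end{proof}

The next deviation bound is proved by the Feynman--Kac method of \cite{Wu,GGW}.

\begin{lem}\label{BER}
Let $h$ be a bounded probability density with respect to $\mu_0$, and let $G:=\|(1+\tilde B(A))^{-1}h\|_\infty$. Then
$$\PP(|\zeta_t(h)|\ge\eta)\le2\exp(-ct\eta^2/G),\qquad\eta\in(0,1],\ t>0,$$
where $c$ depends only on $\beta_1$.
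\end{lem}

\begin{proof}
Write $\mathcal E(w):=\|\tilde B(A)^{1/2}w\|_2^2$ and $G':=G(1+\beta_1^{-1})$, and note that $G\ge1$. The operator $\sqrt h(1+\tilde B(A))^{-1}\sqrt h$ is symmetric and positivity preserving, and it maps $\sqrt h$ to a function below $G\sqrt h$. By Schur's test its norm is at most $G$. Equivalently, $\mu_0(hw^2)\le G(\|w\|_2^2+\mathcal E(w))$ for all $w$.

Let $\|w\|_2=1$ and $\hat w:=w-\mu_0(w)$. Both $\mu_0(h\hat w^2)$ and $\mu_0(\hat w^2)$ lie in $[0,G'\mathcal E(w)]$. Hence
$$|\mu_0((h-1)w^2)|=\big|2\mu_0(w)\mu_0(h\hat w)+\mu_0(h\hat w^2)-\mu_0(\hat w^2)\big|\le2\sqrt{G'\mathcal E(w)}+G'\mathcal E(w).$$
For $|q|\le1/(2G')$ this gives $q\mu_0((h-1)w^2)-\mathcal E(w)\le2q^2G'$. By the Feynman--Kac formula, $\E\e^{qt\zeta_t(h)}\le\e^{2tq^2G'}$. Apply Markov's inequality with $q=\pm\eta/(4G')$.
\end{proof}

We end this section with the two functionals used in Case (III). For finite measures $\xi$ and $\m\neq0$ on $Q_L$, put
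$$\cN_L(\xi,\m):=\W_2\Big(\xi,\frac{\xi(Q_L)}{\m(Q_L)}\m\Big)^2\le dL^2\xi(Q_L).$$
Let $L\ge1$ and $\delta\in(0,1)$. Divide $Q_L$ into dyadic cells whose side lies in $(\delta/2,\delta]$. Let $[\xi]$ be the measure obtained by spreading the $\xi$-mass of each cell uniformly over that cell. Write $\mathsf d(z):={\rm dist}(z,\partial Q_L)$. Call a pair $w_0,w_1\in C(\overline{Q_L})$ \emph{admissible} if
$$|w_0|\vee|w_1|\le\delta\,\mathsf d,\qquad w_1(z)-w_0(z')\le\tfrac12\big(|z-z'|^2+\delta^2\big)\quad\text{for all }z,z' ,$$
and define
$$\cD_{L,\delta}(\xi,\m):=2\sup\big\{[\xi](w_1)-\m(w_0):(w_0,w_1)\text{ admissible}\big\}.$$
Then $0\le\cD_{L,\delta}\le\delta L(\xi(Q_L)+\m(Q_L))$. Moreover, $\cD_{L,\delta}$ is $\delta L$-Lipschitz in $[\xi]$ and in $\m$ for the total variation norm. Measures on larger sets are tacitly restricted to $Q_L$. For an injective map $\Phi$ we write $\Phi^*\nu:=\nu(\Phi(\cdot))$.

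\begin{lem}\label{PASTE}
Let $(E,\rho_E)$ be a compact geodesic space. Let $\Phi_i:\overline{Q_L}\to E$ be finitely many $\varkappa$-bi-Lipschitz maps such that the sets $\Phi_i(Q_L)$ are open and disjoint. If $\nu,\nu'$ are measures on $E$ of the same mass $\mathsf m$, then
$$\sum_i\cD_{L,\delta}(\Phi_i^*\nu,\Phi_i^*\nu')\le\varkappa^2\big(\W_2(\nu,\nu')+\varkappa\delta\sqrt{d\,\mathsf m}\big)^2+\delta^2\mathsf m .$$
\end{lem}

\begin{proof}
Choose an admissible pair for each $i$, transfer it to $\Phi_i(Q_L)$, and extend by zero. This defines two functions $w_0,w_1$ on $E$. We claim that
$$2(w_1(x)-w_0(y))\le\varkappa^2\rho_E(x,y)^2+\delta^2,\qquad x,y\in E.$$
This is clear when $x$ and $y$ lie in the same cube. Otherwise, a geodesic from $x$ to $y$ first leaves the cube of $x$ (if there is one) no later than it last enters the cube of $y$ (if there is one). Hence $|w_1(x)|+|w_0(y)|\le\delta\varkappa\rho_E(x,y)$, which gives the claim.

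Let $\tilde\nu$ be obtained from $\nu$ by replacing each $\Phi_i^*\nu$ with $[\Phi_i^*\nu]$. Then $\W_2(\nu,\tilde\nu)\le\varkappa\delta\sqrt{d\,\mathsf m}$. Integrate the claim against an optimal coupling of $\tilde\nu$ and $\nu'$.
\end{proof}

\begin{prp}\label{EUC}
Let $\xi$ be a stationary random measure on $\R^d$ with $\E\xi=a\,\dd z$, where $a>0$. Suppose that for some $\gamma>2$ and $C_0<\infty$,
\begin{equation}\label{var}
{\rm Var}\,\xi(f)\le C_0\|f\|_\infty^2R^{2d-\gamma}
\end{equation}
whenever $f$ is bounded, measurable and supported in a cube of side $R$. Set
$$N_L:=L^{-d}\E\cN_L(\xi,\dd z),\qquad D_{L,\delta}:=L^{-d}\E\cD_{L,\delta}(\xi,a\,\dd z).$$
Then $N_\infty:=\lim_{L\to\infty}N_L$ exists and is finite. It is positive unless $\xi$ is deterministic. Moreover,
\begin{equation}\label{ND}
\liminf_{L\to\infty}D_{L,\delta}^{1/2}\ge N_\infty^{1/2}-\delta\sqrt{ad},\qquad\delta\in(0,1).
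\end{equation}
\end{prp}

\section{Upper bounds: proof of Theorem \ref{TU}}

By Lemma \ref{RED} we may work with the stationary process. The plan is as follows.
\begin{itemize}
\item[(1)] In Cases (I) and (II), we smooth $\bar\mu_t$ at a scale where its density is close to $1$ away from $\partial M$. The cost is then given to leading order by the $\|\cdot\|_{-1}$-norm. The smaller scales and the boundary layer contribute little.
\item[(2)] In Case (III), the cost is produced at the length scale $(bt)^{-1/\gamma}$. We fill most of $M$ with small cubes and transport inside each cube, where $\bar\mu_t$ looks like $\xi_a$. The remaining imbalance is estimated in $\|\cdot\|_{-1}$.
\end{itemize}

We begin with Cases (I) and (II). Fix $\epsilon\in(0,\frac14)$. For large $t$ put
$$(r',r):=(t^{-2},\epsilon)\ \text{ in Case (I)},\qquad(r',r):=(t^{-1},t^{-1+3\epsilon})\ \text{ in Case (II)}.$$
Let $g_s:=1+\sum_{m\ge1}\e^{-s\theta_m}\zeta_t(\psi_m)\psi_m$ be the density of $\bar\mu_tP_s^0$ with respect to $\mu_0$, and set
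$$f:=A^{-1}(g_r-1)=\int_r^\infty(g_s-1)\,\dd s,\qquad\cS:=\mu_0(|\nabla f|^2)=\sum_{m\ge1}\frac{\e^{-2r\theta_m}}{\theta_m}\zeta_t(\psi_m)^2 .$$
For small $\delta>0$ let $K:=\{\rho_\partial\ge\delta/2\}$. Choose a smooth $\chi:M\to[0,1]$ that vanishes on $\{\rho_\partial\le\delta\}$, equals $1$ on $\{\rho_\partial\ge2\delta\}$, and satisfies $|\nabla\chi|\le C/\delta$. The boundary layer will be measured by
$$\mathsf b_t:=\sum_{m\ge1}\frac{v_m\e^{-r\theta_m}}{\theta_m}\Big[\mu_0\big((1-\chi)\psi_m^2\big)+\theta_m^{-1}\mu_0\big(|\nabla\chi|^2\psi_m^2\big)\Big].$$
Testing $A\psi_m=\theta_m\psi_m$ against $w^2\psi_m$ shows that, for Lipschitz $w$,
\begin{equation}\label{IMS}
\mu_0\big(|\nabla(w\psi_m)|^2\big)=\theta_m\mu_0(w^2\psi_m^2)+\mu_0(|\nabla w|^2\psi_m^2).
\end{equation}

\begin{lem}\label{SUM}
In Cases {\rm(I)} and {\rm(II)} there is a function $\kappa(\epsilon)>0$, tending to $0$ as $\epsilon\to0$, such that
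$$\limsup_{t\to\infty}\Upsilon_t^{-1}\Big(|\E\cS-\Upsilon_t|+\E\|g_{r'}-g_r\|_{-1}^2\Big)\le\kappa(\epsilon).$$
Moreover, for each $\epsilon$, $\lim_{\delta\to0}\limsup_{t\to\infty}\mathsf b_t/\Upsilon_t=0$.
\end{lem}

\begin{proof}
By \eqref{cov},
$$\E\cS=\sum_m\frac{v_m}{\theta_m}\e^{-2r\theta_m},\qquad\E\|g_{r'}-g_r\|_{-1}^2=\sum_m\frac{v_m}{\theta_m}(\e^{-r'\theta_m}-\e^{-r\theta_m})^2 .$$
In Case (I), the first assertion follows by dominated convergence. Also $\mu_0(1-\chi)+\mu_0(|\nabla\chi|^2)\le C\delta$, because $\phi_0\le C\rho_\partial$. Hence \eqref{eig} gives $t\mathsf b_t\le C_\epsilon\delta$.

In Case (II) we have $\theta_m\beta_m\asymp m$. So $\Sigma_t\asymp\log t$, and $\sum_{\lambda\le\theta_m<2\lambda}(\theta_m\beta_m)^{-1}\le C$ for all $\lambda$. Consider $|t\E\cS-\Sigma_t|$ and $t\E\|g_{r'}-g_r\|_{-1}^2$. The dyadic blocks below $1/r$ and above $t$ contribute $O(1)$ in total to each of them. There are $O(1+\epsilon\log t)$ blocks in between. This proves the first assertion with $\kappa(\epsilon)=C\epsilon$. Finally, since $d/2=1+\alpha$, \eqref{weyl} gives
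$$\omega\sum_m\frac{\e^{-r\theta_m}\psi_m^2}{\theta_m\beta_m}\le C\log t,\qquad\omega\sum_m\frac{\psi_m^2}{\theta_m^2\beta_m}\le C .$$
Therefore $t\mathsf b_t\le C\delta\log t+C\delta^{-1}$.
\end{proof}

\begin{lem}\label{GOOD}
In Cases {\rm(I)} and {\rm(II)}, fix $\epsilon$ and $\delta$, and let
$$\Omega_t:=\big\{|g_s(x)-1|\le t^{-\epsilon}\text{ for all }x\in K,\ s\ge r\big\}.$$
There are constants $k_0,c,C$ such that the following hold for large $t$.
\begin{enumerate}
\item[$(1)$] $\cS+\|f\|_\infty\le t^{k_0}$ surely, and $\PP(\Omega_t^c)\le C\e^{-ct^\epsilon}$.
\item[$(2)$] On $\Omega_t$ we have $\|\nabla^2(\chi f)\|_\infty\le Ct^{-\epsilon/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\zeta_t(\psi_m)|\le\|\psi_m\|_\infty$. The interior gradient estimate gives $|\nabla\psi_m|\le C_K\theta_m\|\psi_m\|_\infty$ near $K$. By \eqref{eig} and $r\ge1/t$, there is therefore $k_0$ such that $\cS+\|f\|_\infty\le t^{k_0}$ and $(s,x)\mapsto g_s(x)$ is $t^{k_0}$-Lipschitz on $[r,\infty)\times K$. Also, $|g_s-1|\le C\e^{-\theta_1s}$ for $s\ge1$.

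Let $x\in K$, $s\ge r$ and $h:=p_s^0(x,\cdot)$, so that $g_s(x)-1=\zeta_t(h)$. We estimate the constant $G$ of Lemma \ref{BER}. In Case (I), $G\le\|h\|_\infty\le C$. In Case (II), \eqref{moser} and \eqref{eig} give
\begin{align*}
G&\le\sup_y\int_0^\infty\e^{-u}\,\E\big[p^0_{s+\tilde S_u}(x,y)\big]\dd u\le C+C\int_0^\infty\e^{-u}\,\E\big[(r+\tilde S_u)^{-d/2}\big]\dd u\\
&=C+\frac C{\Gamma(d/2)}\int_0^\infty\frac{\lambda^{\frac d2-1}\e^{-r\lambda}}{1+\tilde B(\lambda)}\dd\lambda\le\frac Cr .
\end{align*}
In both cases $\PP(|g_s(x)-1|\ge t^{-\epsilon}/2)\le2\e^{-ct^\epsilon}$. Take a union bound over a net of $[r,t]\times K$ with mesh $t^{-k_0-1}$, and use the deterministic bound for $s\ge t$. This proves (1).

On $\Omega_t$ we have, everywhere on $K$,
$$|f|\le Ct^{-\epsilon}\log t+C\int_{\theta_1^{-1}\log t}^\infty\e^{-\theta_1s}\dd s\le Ct^{-\epsilon/2}.$$
Interpolating between $|g_r-1|\le t^{-\epsilon}$ and the Lipschitz bound gives $\|g_r-1\|_{C^{0,\varsigma}(K)}\le Ct^{-\epsilon/2}$ for a sufficiently small fixed $\varsigma>0$. The coefficients of $A$ are $C^1$ in $\mathring M$, and $Af=g_r-1$. The interior Schauder estimate \cite[Chapter 6]{GiT} therefore gives
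$$\|f\|_{C^2({\rm supp}\chi)}\le C\big(\|f\|_{L^\infty(K)}+\|g_r-1\|_{C^{0,\varsigma}(K)}\big),$$
and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU} in Cases {\rm(I)} and {\rm(II)}]
Let $\eta\in(0,1)$ and $\tilde g:=(1-\eta)g_r+\eta\ge\eta$. By the second bound in Lemma \ref{TR}(1),
$$\W_2(g_{r'}\mu_0,\tilde g\mu_0)\le2\eta^{-1/2}\|g_{r'}-\tilde g\|_{-1}\le2\eta^{-1/2}\|g_{r'}-g_r\|_{-1}+2\sqrt{\eta\cS}.$$
We have $\tilde g\wedge1\ge(1-\eta)^2$ on $\{g_r\ge1-\eta\}$. So the first bound in that lemma gives
$$\W_2(\tilde g\mu_0,\mu_0)^2\le(1-\eta)^2\mu_0\Big(\frac{|\nabla f|^2}{\tilde g\wedge1}\Big)\le\cS+\eta^{-1}\mathsf J,\qquad\mathsf J:=\mu_0\big(1_{\{g_r<1-\eta\}}|\nabla f|^2\big).$$
Thus $W_t\le\sqrt{\cS}+\mathsf R$, where
$$\mathsf R:=\W_2(\bar\mu_t,\bar\mu_tP_{r'}^0)+2\eta^{-1/2}\|g_{r'}-g_r\|_{-1}+2\sqrt{\eta\cS}+\sqrt{\mathsf J/\eta}.$$

For large $t$, on $\Omega_t$ the set $\{g_r<1-\eta\}$ is contained in $\{\chi=0\}$. By \eqref{IMS} with $w=1-\chi$,
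$$\mu_0\big((1-\chi)^2|\nabla\psi_m|^2\big)\le2\theta_m\mu_0\big((1-\chi)\psi_m^2\big)+4\mu_0\big(|\nabla\chi|^2\psi_m^2\big).$$
Together with \eqref{cov} and Lemma \ref{GOOD}(1), this gives
$$\E\mathsf J\le\E\mu_0\big((1-\chi)^2|\nabla f|^2\big)+t^{k_0}\PP(\Omega_t^c)\le4\mathsf b_t+o(\Upsilon_t).$$
Since $\mathsf J$ does not depend on $\delta$, Lemma \ref{SUM} shows that $\E\mathsf J=o(\Upsilon_t)$. By Lemma \ref{TR}(2), the first term of $\mathsf R$ has second moment $O(r')=o(\Upsilon_t)$. For small $\epsilon$ choose $\eta=\sqrt{\kappa(\epsilon)}$. Then $\limsup_t\E\mathsf R^2/\Upsilon_t\le C\sqrt{\kappa(\epsilon)}$, and so
$$\lim_{\epsilon\to0}\limsup_{t\to\infty}\Upsilon_t^{-1}\E(W_t^2-\cS)^+=0 .$$
In Case (II), Lemma \ref{SUM} now gives $\limsup_t\E W_t^2/\Upsilon_t\le1$. In Case (I), since $t\cS\le\Xi_t$, we obtain
\begin{equation}\label{plus}
\lim_{t\to\infty}\E(tW_t^2-\Xi_t)^+=0 .
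\end{equation}
Lemma \ref{RED} completes the proof.
\end{proof}

For the rest of this section we are in Case (III), so $d\ge3$. Put $\ell:=(bt)^{-1/\gamma}$, so that $t\ell^d=\ell^{2\alpha}/b$.

\begin{lem}\label{LOC}
For every $a>0$ there is a random measure $\xi_a$ satisfying \eqref{lap}. Let $t\to\infty$ along a sequence, let $x_t\to x\in\mathring M$, and let $I_t:\R^d\to T_{x_t}M$ be linear isometries. Put $\Phi_t(z):=\exp_{x_t}(\ell I_tz)$ for $|z|<c/\ell$, with $c$ small. Then $\ell^{-d}\Phi_t^*\bar\mu_t$ converges in law, for the vague topology, to $\xi_{\omega(x)}$.
\end{lem}

\begin{proof}
Let $a=\omega(x)$ and $0\le f\in C_c(\R^d)$. Let $O$ be a ball containing the support of $f$, and put $F:=f\circ\Phi_t^{-1}$, extended by zero.

\textbf{Step 1: a resolvent identity.} By the Feynman--Kac formula,
$$\E\e^{-\ell^{-d}\bar\mu_t(F)}=\la1,\e^{-\mathcal H}1\ra,\qquad\mathcal H:=t\tilde B(A)+\ell^{-d}F .$$
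Fix $q>0$ and write $j:=\ell^{-d/2}\sqrt F$. By the Cauchy--Schwarz inequality, $\la1,(q+\mathcal H)^{-1}1\ra^{-1}$ is the minimum of $\la w,(q+\mathcal H)w\ra$ over all $w$ with $\mu_0(w)=1$. Writing $w=1+\hat w$, this minimum equals
$$q+\min_{\mu_0(\hat w)=0}\Big\{\|j+j\hat w\|_2^2+\la\hat w,(q+t\tilde B(A))\hat w\ra\Big\}.$$
For any bounded operator $\mathsf T$ one has $\min_y\{\|j+\mathsf Ty\|^2+\|y\|^2\}=\la j,(1+\mathsf T\mathsf T^*)^{-1}j\ra$. Consequently
\begin{equation}\label{schur}
\la1,(q+\mathcal H)^{-1}1\ra^{-1}=q+\la j,(1+\cK_t)^{-1}j\ra,\qquad\cK_t:=\sqrt F\,\varphi_t(\ell^2A)\sqrt F ,
\end{equation}
where $\varphi_t(0):=0$ and $\varphi_t(\lambda):=[q\ell^d+b^{-1}\ell^{2\alpha}\tilde B(\lambda/\ell^2)]^{-1}$ for $\lambda>0$. Note that $\varphi_t(\lambda)\to\lambda^{-\alpha}$ uniformly on $[\epsilon,\infty)$ for each $\epsilon>0$. Note also that $\varphi_t(\ell^2\theta_m)\le C(\ell^2\theta_m)^{-\alpha}$ for $m\ge1$.

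\textbf{Step 2: convergence of $\cK_t$.} The density $\omega_t$ of $\ell^{-d}\Phi_t^*\mu_0$ tends to $a$ uniformly on $O$. Identify $L^2(\Phi_t(O),\mu_0)$ with $L^2(O,\dd z)$ through the unitary map $w\mapsto\ell^{d/2}\omega_t^{1/2}\,w\circ\Phi_t$. Then $j\to\sqrt{af}$ in $L^2(O)$.

The operator $\sqrt F\e^{-s\ell^2A}\sqrt F$ has kernel
$$\sqrt{(f\omega_t)(z)}\;\ell^dp^0_{s\ell^2}(\Phi_tz,\Phi_tz')\,\sqrt{(f\omega_t)(z')}.$$
By \eqref{hk} and \eqref{short}, this converges uniformly to the kernel of $\sqrt f\e^{s\Delta}\sqrt f$. The functions $\e^{-s\lambda}$, $s>0$, span a dense subspace of $C_0([0,\infty))$. Hence
\begin{equation}\label{fc}
\sqrt F\varphi(\ell^2A)\sqrt F\to\sqrt f\varphi(-\Delta)\sqrt f\quad\text{in operator norm, for all }\varphi\in C_0([0,\infty)).
\end{equation}

Let $\vartheta$ be continuous with $1_{[2\epsilon,\infty)}\le\vartheta\le1_{[\epsilon,\infty)}$. Then $\vartheta\varphi_t\to\vartheta\lambda^{-\alpha}$ uniformly, so \eqref{fc} applies to this part of $\cK_t$. The remaining part is a nonnegative operator. By \eqref{weyl} its trace is at most
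$$C\sum_{0<\theta_m\le2\epsilon/\ell^2}(\ell^2\theta_m)^{-\alpha}\mu_0(F\psi_m^2)\le C\ell^{d-2\alpha}(\epsilon/\ell^2)^{\gamma/2}=C\epsilon^{\gamma/2}.$$
The corresponding part of $\cK_f$ has trace at most $C\int_{|p|^2\le2\epsilon}|p|^{-2\alpha}\dd p\le C\epsilon^{\gamma/2}$. Therefore $\cK_t\to\cK_f$ in norm.

\textbf{Step 3: conclusion.} By \eqref{schur}, $\la1,(q+\mathcal H)^{-1}1\ra\to(q+a\Lambda(f))^{-1}$ for every $q>0$. The functions $(q+\lambda)^{-1}$ also span a dense subspace of $C_0([0,\infty))$. Since $\mathcal H\ge0$, the spectral theorem gives $\la1,\e^{-\mathcal H}1\ra\to\e^{-a\Lambda(f)}$.

The random measures $\ell^{-d}\Phi_t^*\bar\mu_t$ have locally uniformly bounded means, so their laws are relatively compact. A law is determined by its Laplace functional \cite[Chapters 2 and 4]{Kal}. Thus they converge to a random measure satisfying \eqref{lap}.

Finally, a change of variables shows that $\Lambda(s^{2\alpha}f(s\,\cdot))=s^{-\gamma}\Lambda(f)$. So $f\mapsto\xi_a(s^{2\alpha}f(s\,\cdot))$ has the law of $\xi_{as^{-\gamma}}$. This gives existence for every $a>0$.
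\end{proof}

The measure $\xi_a$ is stationary because $\Lambda$ is translation invariant. Expanding $\Lambda(sf)$ at $s=0$ gives $\E\xi_a=a\,\dd z$ and ${\rm Var}\,\xi_a(f)=2a\la f,(-\Delta)^{-\alpha}f\ra_{L^2(\R^d)}$. The kernel of $(-\Delta)^{-\alpha}$ is a multiple of $|z-z'|^{-\gamma}$, so \eqref{var} holds. Proposition \ref{EUC} therefore applies, and it justifies \eqref{cda}. Denote its quantities for $\xi_a$ by $N_L(a)$ and $D_{L,\delta}(a)$. The scaling relation at the end of the last proof gives
\begin{equation}\label{scale}
N_L(a)=a^{1-2/\gamma}N_{La^{1/\gamma}}(1),\qquad N_\infty(a)=\mathbf c_{d,\alpha}\,a^{1-2/\gamma}.
\end{equation}
Also $\sup_{L>0}N_L(1)<\infty$, because $N_L(1)\le dL^2$ and $N_L(1)$ converges as $L\to\infty$.

\begin{lem}\label{PACK}
Fix $L\ge1$ and put $h:=L\ell$. For large $t$ there are points $x_i$ with $\rho_\partial(x_i)\ge\sqrt h$, and linear isometries $I_i:\R^d\to T_{x_i}M$, with the following properties. Let $\Phi_i(z):=\exp_{x_i}(\ell I_iz)$. The sets $C_i:=\Phi_i(Q_L)$ are disjoint, and $U:=M\setminus\bigcup_iC_i$ satisfies $\vol(U)\to0$. Moreover, with $\xi^i:=\ell^{-d}\Phi_i^*\bar\mu_t$ and $\m^i:=\ell^{-d}\Phi_i^*\mu_0$, we have for each $\delta\in(0,1)$
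\begin{align}
\lim_{t\to\infty}\ell^d\sum_i\E\cN_L(\xi^i,\m^i)&=\int_MN_L(\omega(x))\,\dd x,\label{sumN}\\
\lim_{t\to\infty}\ell^d\sum_i\E\cD_{L,\delta}(\xi^i,\m^i)&=\int_MD_{L,\delta}(\omega(x))\,\dd x .\label{sumD}
\end{align}
\end{lem}

\begin{proof}
Let $\eta>0$. Up to a set of volume $\eta$, the manifold is a finite union of disjoint compact subsets of $\mathring M$, each lying in a chart where the metric tensor is within $\eta$ of the identity. In each chart take a coordinate grid of mesh $(1+C\eta)h$, with $C=C(d)$ large. Let the $x_i$ be the centres of the grid cubes that meet the compact set, and obtain $I_i$ by orthonormalizing the coordinate frame. For small $h$, each $C_i$ lies inside its grid cube and fills a fraction $1-O(\eta)$ of it. Grid cubes belonging to different compact sets are then disjoint, and $\rho_\partial(x_i)\ge\sqrt h$. Letting $\eta\to0$ slowly enough as $h\to0$ gives the required family.

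Define $G_t:=L^{-d}\E\cN_L(\xi^i,\m^i)$ on $C_i$, and $G_t:=N_L(\omega)$ on $U$. These functions are uniformly bounded. Fix $x\in\mathring M$ and a sequence of times for which $x\in C_i$, where $i=i(t)$. Then $x_i\to x$. So $\xi^i\to\xi_{\omega(x)}$ in law by Lemma \ref{LOC}, and $\m^i\to\omega(x)\dd z$ in total variation on $Q_L$.

Almost surely $\xi_{\omega(x)}$ does not charge $\partial Q_L$ or the boundaries of the cells. Hence $\cN_L(\xi^i,\m^i)$ and $\cD_{L,\delta}(\xi^i,\m^i)$ converge in law to the corresponding functionals of the limit. Both are at most $C_L(1+\xi^i(Q_L))$. The nonnegative variables $\xi^i(Q_L)$ are uniformly integrable, since they converge in law and their means converge to the mean of the limit. Thus $G_t(x)\to N_L(\omega(x))$.

Since $\vol(C_i)=(1+o(1))L^d\ell^d$ uniformly in $i$, and $\vol(U)\to0$, bounded convergence gives \eqref{sumN}. The same argument gives \eqref{sumD}.
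\end{proof}

Note that the maps $\Phi_i:\overline{Q_L}\to(M,\rho/\ell)$ are $(1+o(1))$-bi-Lipschitz, uniformly in $i$. Let
$$\nu_t:=\sum_i\frac{\bar\mu_t(C_i)}{\mu_0(C_i)}\,\mu_0|_{C_i}+\bar\mu_t|_U .$$

\begin{lem}\label{COARSE}
There is a constant $C$, independent of $L\ge1$, such that
$$\limsup_{t\to\infty}\ell^{-2}\E\W_2(\nu_t,\mu_0)^2\le C(L^{-1}+L^{2-\gamma}).$$
\end{lem}

\begin{proof}
Let $\Pi_0$ be the orthogonal projection of $L^2(\mu_0)$ onto the span of the functions $1_{C_i}$. Its rank is at most $Ch^{-d}$. Put $\Pi:=\Pi_0+1_U$. This is an orthogonal projection with $\Pi1=1$, and $\nu_t(w)=\bar\mu_t(\Pi w)$.

Since $\phi_0\asymp\rho_\partial$ and $\rho_\partial(x_i)\ge\sqrt h$, the ratio $\sup_{C_i}\omega/\inf_{C_i}\omega$ is bounded. The Poincar\'e inequality on a cube then gives $\|w-\Pi w\|_2^2\le Ch^2\mu_0(|\nabla w|^2)$. By duality,
\begin{equation}\label{poin}
\|F-\Pi F\|_{-1}\le Ch\|F\|_2,\qquad F\in L^2(\mu_0).
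\end{equation}

Take $r:=\ell^2/L$. Since $\E\nu_t=\mu_0$, Lemma \ref{TR} and \eqref{cov} give
$$\E\W_2(\nu_t,\mu_0)^2\le Cr+8\sum_{m\ge1}\frac{\e^{-2r\theta_m}}{\theta_m}\E\zeta_t(\Pi\psi_m)^2\le Cr+\frac{16}t\sum_{j,m\ge1}\frac{\e^{-2r\theta_m}}{\theta_m\beta_j}\la\Pi\psi_m,\psi_j\ra^2 .$$
We split the double sum according to the size of $\theta_j$. By \eqref{poin} and \eqref{eig}, the terms with $\theta_j\le h^{-2}$ contribute at most
$$\sum_{0<\theta_j\le h^{-2}}\frac{\|\Pi\psi_j\|_{-1}^2}{\beta_j}\le C\sum_{0<\theta_j\le h^{-2}}\frac{\theta_j^{-1}+h^2}{\beta_j}\le Ch^{2-\gamma}.$$
For the other terms $\beta_j^{-1}\le Ch^{2\alpha}$, so they contribute at most
$$Ch^{2\alpha}\sum_{m\ge1}\frac{\e^{-2r\theta_m}}{\theta_m}\Big(\|\Pi_0\psi_m\|_2^2+\mu_0(1_U\psi_m^2)\Big).$$
Here
$$\sum_{m\ge1}\frac{\|\Pi_0\psi_m\|_2^2}{\theta_m}\le\sum_{0<\theta_m\le h^{-2}}\frac1{\theta_m}+h^2\,{\rm rank}(\Pi_0)\le Ch^{2-d},$$
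and \eqref{weyl} gives
$$\sum_{m\ge1}\frac{\e^{-2r\theta_m}}{\theta_m}\mu_0(1_U\psi_m^2)\le C\vol(U)\,r^{1-d/2}.$$
Since $1/t=b\ell^\gamma$, we conclude that
$$\ell^{-2}\E\W_2(\nu_t,\mu_0)^2\le C(L^{-1}+L^{2-\gamma})+C_L\vol(U).$$
The last term tends to $0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TU} in Case {\rm(III)}]
Transporting separately inside each $C_i$ gives
$$\W_2(\bar\mu_t,\nu_t)^2\le(1+o(1))\,\ell^{d+2}\sum_i\cN_L(\xi^i,\m^i).$$
By the triangle inequality, \eqref{sumN} and Lemma \ref{COARSE},
$$\limsup_{t\to\infty}\ell^{-1}(\E W_t^2)^{1/2}\le\Big(\int_MN_L(\omega)\,\dd x\Big)^{1/2}+C(L^{-1}+L^{2-\gamma})^{1/2}.$$
Let $L\to\infty$. By \eqref{scale} and dominated convergence, the right side tends to $(\mathbf c_{d,\alpha}\int_M\omega^{1-2/\gamma}\dd x)^{1/2}$. This is the bound required in Lemma \ref{RED}(1).
\end{proof}

\section{Lower bounds: proof of Theorem \ref{TL}}

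We keep the notation of Section 3. In Cases (I) and (II) we test the unsmoothed measure $\bar\mu_t$ against a function supported away from the boundary. No contraction property of $P_t^0$ in $\W_2$ is used, which is why the shape of $\partial M$ plays no role.

\begin{lem}\label{TEST}
For $F\in C_c^2(\mathring M)$ and any probability measure $\nu$ on $M$,
$$2(\nu-\mu_0)(F)-\mu_0(|\nabla F|^2)\le\big(1+\|\nabla^2F\|_\infty\big)\W_2(\nu,\mu_0)^2 .$$
\end{lem}

\begin{proof}
The function $|\nabla F|$ is $\|\nabla^2F\|_\infty$-Lipschitz along every rectifiable path in $M$. Integrate along a shortest path from $y$ to $x$, which may touch $\partial M$. This gives
\begin{align*}
2(F(x)-F(y))&\le2\rho(x,y)|\nabla F(y)|+\|\nabla^2F\|_\infty\rho(x,y)^2\\
&\le|\nabla F(y)|^2+(1+\|\nabla^2F\|_\infty)\rho(x,y)^2 .
\end{align*}
Now integrate against an optimal coupling of $\nu$ and $\mu_0$.
\end{proof}

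\begin{proof}[Proof of Theorem \ref{TL}]
\textbf{Cases (I) and (II).} Apply Lemma \ref{TEST} with $F=\chi f$ and $\nu=\bar\mu_t$ on the event $\Omega_t$. By both parts of Lemma \ref{GOOD},
$$(1+Ct^{-\epsilon/2})\,\E W_t^2\ge\E\big[2\zeta_t(\chi f)-\mu_0(|\nabla(\chi f)|^2)\big]-4t^{k_0}\PP(\Omega_t^c),$$
and the last term is $o(\Upsilon_t)$. By \eqref{cov} and \eqref{IMS}, the expectation on the right equals
$$\sum_{m\ge1}\frac{v_m}{\theta_m}\Big[2\e^{-r\theta_m}\mu_0(\chi\psi_m^2)-\e^{-2r\theta_m}\mu_0(\chi^2\psi_m^2)-\frac{\e^{-2r\theta_m}}{\theta_m}\mu_0(|\nabla\chi|^2\psi_m^2)\Big].$$
Since $2\e^{-s}-\e^{-2s}\ge\e^{-2s}$ for $s\ge0$, this is at least $\E\cS-2\mathsf b_t$. Let $t\to\infty$, then $\delta\to0$, then $\epsilon\to0$. Lemma \ref{SUM} gives $\liminf_t\E W_t^2/\Upsilon_t\ge1$.

By Lemma \ref{RED}(1), this settles Case (II). In Case (I), we combine it with \eqref{plus} and $\E\Xi_t\to\Sigma_\infty$ to get
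$$\E(\Xi_t-tW_t^2)^+=\E\Xi_t-t\E W_t^2+\E(tW_t^2-\Xi_t)^+\to0 .$$
Lemma \ref{RED}(2) then applies.

\textbf{Case (III).} Fix $L\ge1$ and $\delta\in(0,1)$, and take the cubes of Lemma \ref{PACK}. Apply Lemma \ref{PASTE} on $(M,\rho/\ell)$ to the measures $\ell^{-d}\bar\mu_t$ and $\ell^{-d}\mu_0$, with $\varkappa=1+o(1)$. We get
$$\ell^d\sum_i\cD_{L,\delta}(\xi^i,\m^i)\le\varkappa^2\big(W_t/\ell+\varkappa\delta\sqrt d\big)^2+\delta^2 .$$
Put $\mathsf w:=\liminf_t\ell^{-1}(\E W_t^2)^{1/2}$. Taking expectations and using \eqref{sumD},
$$\int_MD_{L,\delta}(\omega)\,\dd x\le(\mathsf w+\delta\sqrt d)^2+\delta^2 .$$
Let $L\to\infty$. By Fatou's lemma, \eqref{ND} and \eqref{scale},
$$\int_M\Big[\Big(\sqrt{\mathbf c_{d,\alpha}\,\omega^{1-2/\gamma}}-\delta\sqrt{d\omega}\Big)^+\Big]^2\dd x\le(\mathsf w+\delta\sqrt d)^2+\delta^2 .$$
Letting $\delta\to0$ gives $\mathsf w^2\ge\mathbf c_{d,\alpha}\int_M\omega^{1-2/\gamma}\dd x$. Lemma \ref{RED}(1) completes the proof.
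\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition \ref{EUC}]
Fix $\delta\in(0,1)$. Constants may depend on $\delta$, $a$, $C_0$, $\gamma$ and $d$, but not on $L$. Write $Q=Q_L$ and $\kappa:=L^{-d}\xi(Q)$. Let $g$ be the density of $[\xi]$, and put $\mathsf W:=\W_2([\xi],\kappa\,\dd z)$. By \eqref{var}, $\E|\kappa-a|^2\le CL^{-\gamma}$.

\textbf{Step 1: a uniformly integrable majorant.} Let $\epsilon=2^{-n}L\in(\delta/2,\delta]$ be the side of the cells. For $0\le k\le n$, let $g_k$ be the function obtained by averaging $g$ over the dyadic subcubes of side $2^k\epsilon$. Thus $g_0=g$ and $g_n=\kappa$. For $k\ge1$, on each such subcube $Q'$ define
$$H_k:=C_d\,2^k\epsilon\,\sup_{Q'}|g_{k-1}-g_k|,$$
where $C_d$ is the $L^1$-Poincar\'e constant of the unit cube. Put $H:=\sum_{k=1}^nH_k$. The function $g_{k-1}-g_k$ has mean zero on each $Q'$. Therefore
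\begin{equation}\label{A1}
\Big|\int_Q(g-\kappa)w\Big|\le\int_QH|\nabla w|\qquad\text{for every Lipschitz }w .
\end{equation}
By \eqref{var}, $(\E H_k(z)^2)^{1/2}\le C2^{k(1-\gamma/2)}$, and this bound is summable in $k$. For fixed $k$ we also have $H_k(z)\le C_k\,\xi(z+[-2^k,2^k]^d)$. The right side is square integrable, and its law does not depend on $z$ or $L$. Hence the family $\{H(z)^2:L\ge1,\ z\in Q_L\}$ is uniformly integrable.

\textbf{Step 2: energy bounds.} The event $\{\kappa<a/2\}$ has probability $O(L^{-\gamma})$, and $\mathsf W^2\le CL^{d+2}$ on it. So it contributes $o(L^d)$ to $\E\mathsf W^2$. In Steps 2--4 we work on its complement.

Let $u$ be as in \eqref{HJ} for $h_0=\kappa$ and $h_1=g$, normalized by $\int_Qu_0=0$. If $(x,y)$ lies in the support of an optimal coupling of $[\xi]$ and $\kappa\,\dd z$, then $y$ minimizes $u_0+\frac12|x-\cdot|^2$. So $x=y+\nabla u_0(y)$ whenever $y$ is an interior point where $u_0$ is differentiable. Consequently
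\begin{equation}\label{A2}
({\rm id}+\nabla u_0)_\#(\kappa\,\dd z)=[\xi],\qquad\kappa\int_Q|\nabla u_0|^2=\mathsf W^2 .
\end{equation}
This also shows that $u_0$ is unique. By compactness it depends continuously on $g$, so all the quantities below are measurable.

Put $J(w):=\int_Q(gw_1-\kappa w_0)$. Let $w$ be Lipschitz with $\partial_sw\le0$. Then \eqref{path} with $\vartheta=1-(1-s)^2$, together with \eqref{A1}, gives
\begin{equation}\label{A3}
J(w)\le\int_0^1\!\!\int_Q\Big\{2(1-s)H|\nabla w|+\kappa(1-s)^2\partial_sw\Big\}.
\end{equation}
For $w=u$, \eqref{HJ} gives $2(1-s)H|\nabla u|\le4H^2/\kappa+\frac\kappa2(1-s)^2|\partial_su|$. Hence
\begin{equation}\label{A4}
\mathsf W^2+\kappa\int_0^1\!\!\int_Q(1-s)^2|\partial_su|\le\frac8\kappa\int_QH^2 .
\end{equation}
In particular $\E\mathsf W^2\le CL^d$.

\textbf{Step 3: the potential is sublinear.} Let $\hat u(z):=u_0(Lz)/L$ on $Q_1$. It has mean zero. By \eqref{A2} and \eqref{A4}, $\int_{Q_1}|\nabla\hat u|^2$ is bounded in expectation.

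Let $F$ be a non-constant Neumann eigenfunction of $Q_1$. It is smooth on $\overline{Q_1}$ and has mean zero. By \eqref{A2} and Taylor's formula,
$$\kappa\int_{Q_1}\nabla\hat u\cdot\nabla F=L^{1-d}\,[\xi]\big(F(\cdot/L)\big)+O\big(L^{-d-1}\mathsf W^2\big).$$
The variable $[\xi](F(\cdot/L))$ is the $\xi$-integral of a bounded function on $Q$ with Lebesgue integral zero. By \eqref{var}, its $L^2(\PP)$-norm is $O(L^{d-\gamma/2})=o(L^{d-1})$. So each fixed Neumann coefficient of $\hat u$ tends to $0$ in probability. The sum of the squares of the coefficients with eigenvalue above $\lambda$ is at most $\lambda^{-1}\int_{Q_1}|\nabla\hat u|^2$. It follows that $\|\hat u\|_{L^2(Q_1)}\to0$ in probability.

Let $Z:=\{(s,z)\in[0,1]\times Q:|u_s(z)|>\delta\,\mathsf d(z)\}$, and let $\eta\in(0,1)$. Discard the points with $s>1-\eta$ or $\mathsf d(z)\le\eta L$, and apply Markov's inequality on the rest. This gives
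$$\frac{|Z|}{L^d}\le C\eta+\frac1{\delta\eta}\Big(\|\hat u\|_{L^1(Q_1)}+\frac1{\eta^2L^{d+1}}\int_0^1\!\!\int_Q(1-s)^2|\partial_su|\Big).$$
By \eqref{A4}, and since $\eta$ is arbitrary, $|Z|/L^d\to0$ in probability.

\textbf{Step 4: truncation.} Let $w_s(z)$ be the median of $-\delta\mathsf d(z)$, $u_s(z)$ and $\delta\mathsf d(z)$. A difference of medians is at most the largest difference of the corresponding entries. Thus
$$w_1(z)-w_0(z')\le\max\big\{\tfrac12|z-z'|^2,\ \delta|z-z'|\big\}\le\tfrac12\big(|z-z'|^2+\delta^2\big).$$
So $(w_0,w_1)$ is admissible, and
$$2J(w)\le\cD_{L,\delta}(\xi,\kappa\,\dd z)\le\cD_{L,\delta}(\xi,a\,\dd z)+\delta L^{d+1}|\kappa-a| .$$
The last term has expectation $O(L^{d+1-\gamma/2})=o(L^d)$.

The difference $u-w$ is Lipschitz. Almost everywhere, $\partial_s(u-w)=1_Z\partial_su$ and $|\nabla(u-w)|\le1_Z(|\nabla u|+\delta)$. By \eqref{A3} and \eqref{HJ},
$$J(u-w)\le\iint_Z\Big\{2(1-s)H(|\nabla u|+\delta)-\frac\kappa2(1-s)^2|\nabla u|^2\Big\}\le\iint_Z\Big(\frac{2H^2}\kappa+2\delta H\Big).$$
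By Steps 1 and 3, the right side has expectation $o(L^d)$. Since $\mathsf W^2=2J(w)+2J(u-w)$, we obtain $L^{-d}\E\mathsf W^2\le D_{L,\delta}+o(1)$. Finally, $\W_2(\xi|_Q,[\xi])^2\le d\delta^2\xi(Q)$. Therefore
\begin{equation}\label{A5}
\limsup_{L\to\infty}N_L<\infty,\qquad N_L^{1/2}\le D_{L,\delta}^{1/2}+\delta\sqrt{ad}+o(1)\quad(L\to\infty).
\end{equation}

\textbf{Step 5: existence of the limit.} Fix $L$ and let $L'>L$. Place $\lfloor L'/L\rfloor^d$ disjoint translates of $Q_L$ in $Q_{L'}$. Apply Lemma \ref{PASTE}, with $\varkappa=1$, to $\xi|_{Q_{L'}}$ and $\kappa'\dd z$, where $\kappa':=\xi(Q_{L'})/L'^d$. Take expectations, divide by $L'^d$, and let $L'\to\infty$. By stationarity, and since $\E|\kappa'-a|\to0$,
$$D_{L,\delta}\le\Big(\liminf_{L'\to\infty}N_{L'}^{1/2}+\delta\sqrt{ad}\Big)^2+a\delta^2 .$$
Combine this with \eqref{A5} and let $\delta\to0$. We get $\limsup N_L\le\liminf N_L$, so $N_\infty$ exists and is finite. Then \eqref{ND} follows from \eqref{A5}.

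\textbf{Step 6: positivity.} Suppose $\xi$ is not deterministic. Then there is a $1$-Lipschitz function $w$, supported in some $Q_R$, with $c_0:=\E|\xi(w)-a\int w|>0$. Let $w^{(j)}$ be its translates to $\lfloor L/R\rfloor^d$ disjoint subcubes of $Q_L$. Every sum $\sum_j\pm w^{(j)}$ is $1$-Lipschitz. By the Cauchy--Schwarz inequality,
$$\sum_j\Big|\xi(w^{(j)})-\kappa\int w\Big|\le\xi(Q_L)^{1/2}\,\cN_L(\xi,\dd z)^{1/2}.$$
Taking expectations and letting $L\to\infty$ gives $c_0R^{-d}\le\sqrt{aN_\infty}$.
\end{proof}

\end{document}
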